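\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A sharp regularized Kellerer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kellerer's theorem, peacocks, mimicking martingales, strong Markov property, degenerate diffusions}
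\subjclass[2020]{60G44, 60J60, 60J25, 60H10}

\begin{abstract}
Pammer, Robinson and Schachermayer proved that a weakly continuous square-integrable peacock on $\R^d$ is mimicked by a Feller martingale diffusion once it is convolved with Gaussians of positive and strictly increasing variance. We show that one fixed kernel is enough, that it need not be Gaussian, and that first moments suffice. For $d\ge2$, a Gaussian regularization yields a Feller martingale for every weakly continuous peacock if and only if its initial covariance is invertible. No kernel carried by a hyperplane guarantees even a Markov martingale in the usual filtration. Finally, smoothness of the marginals cannot replace the convolution. Densities that are Lipschitz in time always admit a strong Markov martingale, but this fails for every weaker modulus of continuity, even for smooth positive densities in the plane.
\end{abstract}

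\maketitle

\section{Introduction}

The marginals of a martingale increase in convex order; such a family of measures is called a \emph{peacock}. Strassen \cite{St} proved the converse in discrete time. In continuous time and dimension one, Kellerer \cite{Ke} showed that every peacock is \emph{mimicked} by a Markov martingale, meaning that it is the family of marginals of that martingale. The martingale can be taken strongly Markovian, and Lowther \cite{Lo} settled the questions of continuity and uniqueness.

For strong Markov martingales in higher dimensions, the reference result is due to Pammer, Robinson and Schachermayer \cite[Theorem 1.1]{PRS}. Write $\gamma^C$ for the centered Gaussian law with covariance $C$. They take a weakly continuous square-integrable peacock $\mu$, with time normalized so that its second moment grows linearly \cite[Remark 2.1]{PRS}. They prove that $\mu_t*\gamma^{\varepsilon(t+\delta)\id}$ is mimicked by a Feller martingale diffusion for all $\varepsilon,\delta>0$, and they show that $\delta=0$ is not allowed in dimension four. The growth of the variance supplies the ellipticity on which their proof rests.

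We ask how much regularization is really needed. Throughout, peacocks are indexed by $[0,1]$, have finite first moments and are weakly right-continuous, as the marginals of any c\`adl\`ag martingale are. A \emph{kernel} is a probability measure on $\R^d$ with finite first moment. We call it \emph{regular} if it has a strictly positive density $\eta$ such that $\sqrt\eta$ is locally Lipschitz and
\[
 \int_{\R^d}\Lip\big(\sqrt\eta;B_1(x)\big)^2\,\D x<\infty .
\]
Non-degenerate Gaussians are regular, and so is every kernel with Lipschitz log-density. Put $V(x)=\sqrt{1+|x|^2}$. Our first result requires no ellipticity and no assumption on the peacock.

\begin{theorem}[mimicking diffusions for a fixed kernel]\label{thm:diffusion}
Let $\eta$ be a regular kernel and $\mu$ a peacock on $\R^d$. Set $v(t)=\int V\D\mu_t$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $v$ is absolutely continuous. Then there are a Borel function $\sigma$ with positive semidefinite values and functions $L_R\in L^2([0,1])$ such that
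\begin{equation}\label{eq:lip}
 \|\sigma_t(x)\|\le L_R(t),\quad \|\sigma_t(x)-\sigma_t(y)\|\le L_R(t)|x-y|,\qquad x,y\in B_R,
\end{equation}
and the following holds. The equation
\begin{equation}\label{eq:sde}
 \D M_t=\sigma_t(M_t)\,\D W_t
\end{equation}
has a unique global strong solution from every initial time and point, and these solutions form a Feller process. Started in $\mu_0*\eta$, it is a martingale mimicking $(\mu_t*\eta)_t$. If $t\mapsto\int|x|^2\D\mu_t$ is finite and Lipschitz, each $L_R$ can be taken constant.
\item In general, $(\mu_t*\eta)_t$ is mimicked by a strong Markov martingale $(M_{A(t)})_t$, where $M$ is a diffusion as in (i) and $A$ is a deterministic increasing function. If $\mu$ is weakly continuous, then $A$ is continuous, so this martingale is continuous and Feller.
\end{enumerate}
\end{theorem}

Remark \ref{rem:recover} shows that this contains \cite[Theorem 1.1]{PRS} and that the hypothesis in (i) is necessary. If jumps are allowed, then compactly supported kernels work as well, and there is a criterion that involves no convolution. We say that a peacock $\nu$ has \emph{locally finite variation} if, for each $R$, the sums $\sum_i|\nu_{t_i}-\nu_{t_{i-1}}|(B_R)$ are bounded over all partitions of $[0,1]$.

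\begin{theorem}[mimicking jump martingales]\label{thm:jump}
Every peacock on $\R^d$ with locally finite variation is mimicked by a piecewise constant strong Markov martingale with finitely many jumps. This applies to $(\mu_t*\eta)_t$ for every peacock $\mu$ and every kernel $\eta$ whose second derivatives are finite measures.
\end{theorem}

Kellerer's theorem needs no regularization on the line. One might therefore expect smoothing in $d-1$ directions to suffice on $\R^d$. It does not, however one smooths. As in \cite{PRS}, the Markov property refers to the usual augmentation of the natural filtration.

\begin{theorem}[necessity of smoothing in every direction]\label{thm:hyperplane}
Let $d\ge2$ and let $\eta$ be any kernel carried by a hyperplane. There is a weakly continuous peacock $\mu$, square-integrable if $\eta$ is, such that no Markov martingale mimics $(\mu_t*\eta)_t$.
\end{theorem}

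Together with two simpler examples, these results give the exact range of Gaussian regularizations.

\begin{corollary}[Gaussian regularizations]\label{cor:gauss}
Let $d\ge2$ and let $C(t)$, $t\in[0,1]$, be a continuous non-decreasing family of covariance matrices. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $C(0)$ is invertible.
\item For every weakly continuous peacock $\mu$, some Feller martingale mimics $(\mu_t*\gamma^{C(t)})_t$.
\end{enumerate}
If $C$ is constant, or if $C(t)=\varphi(t)\id$, then ``Feller'' may be replaced by ``strong Markov'' or by ``Markov''.
\end{corollary}

The most attractive statement would dispense with the convolution and assume only that the marginals have smooth positive densities. Our last result disproves it.

\begin{theorem}[smooth densities do not suffice]\label{thm:smooth}
Let $d\ge2$ and let $\omega\colon(0,1]\to(0,\infty)$ be non-decreasing, with $\omega(r)/r\to\infty$ as $r\downarrow0$. There is a weakly continuous peacock $\nu_t=(1+u_t)\gamma^{\id}$ on $\R^d$, with $|u_t|\le1/2$ and
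\[
 \|u_t\|_{C^k_b}\le C_k,\qquad \|u_t-u_s\|_{C^k_b}\le C_k\,\omega(t-s)\qquad\text{for all $s<t$ and all $k$},
\]
that no strong Markov martingale mimics.
\end{theorem}

The condition on $\omega$ is exact. If $\liminf_{r\downarrow0}\omega(r)/r<\infty$, the displayed bound makes $t\mapsto u_t$ Lipschitz, and Theorem \ref{thm:jump} applies.

We do not classify all kernels. The rough kernels lying between Theorems \ref{thm:diffusion}--\ref{thm:jump} and Theorem \ref{thm:hyperplane} remain undecided. So does the strong Markov version of Corollary \ref{cor:gauss} for non-constant $C$ with $C(0)$ of rank $d-1$. The Markov property in the raw filtration is not considered here.

Several ingredients come from earlier work. Hirsch and Roynette \cite{HR} proved that every peacock on $\R^d$ is mimicked by some c\`adl\`ag martingale, and we start from such a martingale. Our coefficient $\sigma$ is a Markovian projection in the sense of Gy\"ongy \cite{Gy}. It extends the Gaussian average in \cite[Lemma 2.3]{PRS}, but we apply it once, with no discretization of time. The description of convex order by matrix-valued measures appears in \cite{BB,Bu}. Beznea, C\^impean and R\"ockner \cite{BCR} build strong Markov processes from solutions of Fokker--Planck equations, on a set of full measure and under a restricted uniqueness hypothesis. The Feller property requires us to handle every starting point.

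Theorem \ref{thm:jump} uses Hobson's idea \cite{Ho} of jumping from the negative to the positive part of $\partial_t\nu_t$. He carried it out on the line, under regularity assumptions and a bound on the jump rate. The counterexamples in \cite[Section 4]{PRS} force information to appear at time $0+$, and two of our subsections follow this plan. Forcing a coupling to move along parallel lines is a device from \cite{BJ}. The cascade of scales behind Theorem \ref{thm:hyperplane} is in the spirit of Depauw's example \cite{De} for transport equations.

Sections \ref{sec:diffusion} and \ref{sec:jump} prove Theorems \ref{thm:diffusion} and \ref{thm:jump}. Section \ref{sec:necessity} contains the counterexamples. Section \ref{sec:explosion} proves a non-explosion result used in Section \ref{sec:diffusion}. Two elementary lemmas are left to the appendices.

We use the following conventions. The closed ball is $B_R(x)$, and $B_R=B_R(0)$. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm and $a:b=\Tr(ab^\top)$. The symbol $\preceq$ denotes convex order. Martingales are c\`adl\`ag. A process $X$ is \emph{strong Markov} if
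\[
 \E[f(\tau',X_{\tau'})\mid\F_\tau]=\E[f(\tau',X_{\tau'})\mid\tau,X_\tau],\qquad \tau'=(\tau+h)\wedge1,
\]
for all stopping times $\tau\le1$, all $h>0$ and all bounded Borel $f$. It is \emph{Markov} if this holds for deterministic $\tau$. It is \emph{Feller} if it has a transition function with $P_{s,s}f=f$ such that $(s,t,x)\mapsto P_{s,t}f(x)$ is continuous for every bounded continuous $f$. Feller processes are strong Markov.

\section{Construction of a mimicking diffusion}\label{sec:diffusion}

To a martingale $X$ we attach a random measure $\mathfrak m$ on $(0,1]\times\R^d$, with positive semidefinite values, by
\[
 \int F\,\D\mathfrak m=\int_0^1F(t,X_t)\,\D\langle X^c\rangle_t
 +\sum_t\Delta X_t\Delta X_t^\top\int_0^12(1-r)F(t,X_{t-}+r\Delta X_t)\,\D r .
\]
We call $m=\E\mathfrak m$ the \emph{flux} of $X$ and write $|m|=\Tr m$. By the formulas of It\^o and Taylor, for $\psi\in C^2$,
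\begin{equation}\label{eq:ito}
 \psi(X_t)-\frac12\int_{(0,t]\times\R^d}\nabla^2\psi:\D\mathfrak m\quad\text{is a local martingale.}
\end{equation}

\begin{lemma}\label{lem:flux}
Let $X$ have marginals $\mu_t$. There is a constant $C$ such that
\begin{equation}\label{eq:growth}
 |m|\big((0,1]\times B_R(y)\big)\le CR,\qquad y\in\R^d,\ R>0.
\end{equation}
If $\psi\in C^2$ is compactly supported, or convex and Lipschitz, then
\begin{equation}\label{eq:flux}
 \int\psi\,\D(\mu_t-\mu_s)=\frac12\int_{(s,t]\times\R^d}\nabla^2\psi:\D m .
\end{equation}
If $X$ is square-integrable, \eqref{eq:flux} holds whenever $\nabla^2\psi$ is bounded.
\end{lemma}

\begin{proof}
For convex Lipschitz $\psi$, the submartingale $\psi(X)$ is of class (D). Localization in \eqref{eq:ito} and monotone convergence give \eqref{eq:flux}. The function $(R^2+|x-y|^2)^{1/2}$ is $1$-Lipschitz, with Hessian at least $\id/(3R)$ on $B_R(y)$. This gives \eqref{eq:growth} with $C=6\E|X_1-X_0|$. A compactly supported $\psi$ becomes convex after adding a multiple of $V$. In the square-integrable case, add a multiple of $|x|^2$ and use Doob's inequality.
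\end{proof}

Now let $\mu$ and $\eta$ be as in Theorem \ref{thm:diffusion}(i), and let $m$ be the flux of any martingale mimicking $\mu$ \cite{HR}. Since $\nabla^2V$ is positive definite and $v$ is absolutely continuous, \eqref{eq:flux} shows that $m$ charges no null set of times. Thus $m=\D t\,m_t(\D x)$, and $\mu$ is weakly continuous. Define
\[
 p_t=\mu_t*\eta,\qquad a_t=m_t*\eta,\qquad \sigma_t(x)=\big(a_t(x)/p_t(x)\big)^{1/2}.
\]
Applying \eqref{eq:flux} to translates of $\psi\in C_c^2$ and integrating against $\eta$, which \eqref{eq:growth} permits, we obtain
\begin{equation}\label{eq:fp}
 \int\psi\,(p_t-p_s)\,\D x=\frac12\int_s^t\!\int\nabla^2\psi:\sigma_r^2\;p_r\,\D x\,\D r .
\end{equation}
The next lemma is what replaces ellipticity.

\begin{lemma}\label{lem:lip}
After setting $m_t=0$ on a null set of times, $\sigma$ satisfies \eqref{eq:lip}, with constant $L_R$ if the second moment of $\mu$ is Lipschitz. The range $H_t$ of $\sigma_t(x)$ does not depend on $x$.
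\end{lemma}

\begin{proof}
Let $G_R(x)=\sup_{B_R(x)}\eta+\Lip(\sqrt\eta;B_R(x))^2$. Regularity of $\eta$ makes $G_1$ integrable, and a covering by unit balls does the same for $G_R$. Moreover $G_R\le C\,G_{R+1}*\one_{B_1}$. Hence $G_R$ is bounded and, by \eqref{eq:growth},
\[
 \Lambda_R(t)^2:=\int G_R(-y)\,|m_t|(\D y)
\]
is integrable in $t$. We discard the times at which some $\Lambda_R$ is infinite. If the second moment is Lipschitz, then $|m_t|(\R^d)$ is essentially bounded by \eqref{eq:flux}, and we may take each $\Lambda_R$ bounded.

Write $m_t=\beta^2|m_t|$ with $\beta$ symmetric and $\|\beta\|=1$. Define $T_x\colon\R^d\to L^2(|m_t|;\R^d)$ by $T_xw=\sqrt{\eta(x-\cdot)}\,\beta w$. Then $T_x^*T_x=a_t(x)$ and, for $x,y\in B_R$,
\[
 \|T_x\|\le\Lambda_R(t),\qquad\|T_x-T_y\|\le\Lambda_R(t)|x-y|.
\]
The Araki--Yamagami inequality \cite{AY} states that $\|(S^*S)^{1/2}-(T^*T)^{1/2}\|\le\sqrt2\|S-T\|$ for Hilbert--Schmidt operators. So $a_t^{1/2}$ is $\sqrt2\Lambda_R(t)$-Lipschitz on $B_R$. Next, $\sqrt{p_t}$ is Lipschitz uniformly in $t$, because $\sqrt\eta$ is Lipschitz. Since $p$ is positive and jointly continuous, it is bounded away from zero on $[0,1]\times B_R$. This proves \eqref{eq:lip}.

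Finally, since $\eta>0$, we have $a_t(x)w=0$ if and only if the measure $w^\top m_tw$ vanishes. This condition does not involve $x$.
\end{proof}

By \eqref{eq:lip}, equation \eqref{eq:sde} has a pathwise unique strong solution up to its explosion time. We use the superposition principle of Bogachev, R\"ockner and Shaposhnikov \cite[Theorem 1.1]{BRS} in the following form. Suppose a weakly continuous curve of probability measures $\nu_t$ solves the Fokker--Planck equation with zero drift and Borel diffusion matrix $\sigma^2$, and $\iint\|\sigma_t^2\|(1+|x|)^{-2}\D\nu_t\,\D t<\infty$. Then the martingale problem has a solution with continuous paths and marginals $\nu_t$.

\begin{lemma}\label{lem:slice}
Let the subspace $H$ contain $H_t$ for almost every $t\in[s,s']$, and let $E$ be any translate of $H$. From Lebesgue-almost every point of $E$, the solution of \eqref{eq:sde} started at time $s$ does not explode on $[s,s']$. The solution started at time $0$ with density $p_0$ has densities $p_t$.
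\end{lemma}

\begin{proof}
Test \eqref{eq:fp} with the product of a function on $H$ and a function on $H^\perp$. Only derivatives of the first factor appear. Let the second factor approach a Dirac mass. Since $p_t$ and $a_t$ are continuous in $x$ and $\Tr a_t\le\Lambda_R(t)^2$ on $B_R$, we find that \eqref{eq:fp} holds on $E$, with its Lebesgue measure, during $[s,s']$.

From $\eta\le C\,G_1*\one_{B_1}$ we get
\[
 \int_{E\cap B_R}\eta(x-y)\,\D x\le C\int_{B_{R+1}}G_1(z-y)\,\D z .
\]
Hence $\int_Ep_t\le C$. With \eqref{eq:growth} it also follows that $\int_s^{s'}\!\int_{E\cap B_R}\Tr a_t\le CR$ for $R\ge1$. Testing with cutoff functions shows that $\int_Ep_t$ is constant on $[s,s']$, so $t\mapsto p_t|_E$ is continuous in $L^1(E)$ by Scheff\'e's lemma. Summing over dyadic shells gives $\int_s^{s'}\!\int_E(1+|x|)^{-2}\Tr a_t<\infty$.

The superposition principle on $E$ now provides a non-exploding weak solution whose densities are the normalized restrictions $p_t|_E$. As $p_s>0$, pathwise uniqueness gives the first assertion. The second is the case $H=\R^d$.
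\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusion} (assuming Proposition \ref{prop:explosion})]
(i) Proposition \ref{prop:explosion} excludes explosion from every starting point. Compose $\sigma_t$ with the nearest-point projection onto $B_R$. By Gr\"onwall's lemma, the paths of this truncated equation depend continuously in probability on the initial time and point. For a given starting point and large $R$, the path stays in $B_{R-1}$ with high probability. Paths from nearby starting points then stay in $B_R$ with high probability, and there they solve \eqref{eq:sde}. This proves the Feller property.

Let $M_0$ have density $p_0$. By Lemma \ref{lem:slice}, the local martingale $M$ has the required marginals. Write $V(M_t)=V(M_0)+N_t+I_t$, where $N$ is a local martingale and $I_t=\frac12\int_0^t(\nabla^2V:\sigma_r^2)(M_r)\,\D r$. Applying \eqref{eq:flux} to $\tilde V=\int V(\cdot+w)\,\eta(\D w)$ gives
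\[
 \E I_t=\E V(M_t)-\E V(M_0)<\infty .
\]
Thus $N$ has zero mean and is bounded below by the integrable variable $-V(M_0)-I_1$. So $N$ is a martingale and $V(M)$ is of class (D). Hence $M$ is a martingale.

(ii) Put $A(t)=(t+v(t)-v(0))/(1+v(1)-v(0))$. By uniform integrability, $A$ is right-continuous, and it is continuous if $\mu$ is weakly continuous. Set $\hat\mu_{A(t)}=\mu_t$. On each interval $[A(t-),A(t)]$, interpolate affinely from $\mu_{t-}$ to $\mu_t$. The family $\hat\mu$ increases in convex order and $\int V\D\hat\mu_u$ is Lipschitz in $u$. Since $V$ is strictly convex, $\hat\mu$ is weakly continuous.

Let $M$ be the diffusion that (i) gives for $\hat\mu$. Then $M_{A(\cdot)}$ is a c\`adl\`ag martingale mimicking $\mu*\eta$. If $\tau$ is a stopping time for it, then $A(\tau)$ is a stopping time for $M$, by right-continuity. The strong Markov property therefore carries over.
\end{proof}

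\begin{remark}\label{rem:recover}
To recover \cite[Theorem 1.1]{PRS}, apply (i) to the peacock $\mu_t*\gamma^{\varepsilon t\,\id}$ and the kernel $\gamma^{\varepsilon\delta\,\id}$. Use the flux of $X+\sqrt\varepsilon W$, where $X$ mimics $\mu$ and is independent of $W$. This gives the global bound $\sigma^2\ge\varepsilon\,\id$.

Conversely, suppose that a martingale It\^o process mimics $\mu*\eta$. Then $\int\tilde V\D\mu_t$ is absolutely continuous in $t$. As $\nabla^2\tilde V$ is positive definite, $m$ charges no null set of times, and so $v$ is absolutely continuous.
\end{remark}

\section{Construction of a mimicking jump martingale}\label{sec:jump}

Let $\nu$ be a peacock with locally finite variation. There is a signed measure $\dot\nu=\dot\nu^+-\dot\nu^-$ on $(0,1]\times\R^d$, finite on bounded sets, with $\dot\nu((s,t]\times\cdot)=\nu_t-\nu_s$. Choose a superlinear convex $C^1$ function $\Phi\ge0$ with $\int\Phi\,\D\nu_1<\infty$, and put
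\[
 \Psi(x,y)=\Phi(y)-\Phi(x)-\nabla\Phi(x)\cdot(y-x)\ge0 .
\]

\begin{lemma}\label{lem:J}
There is a measure $J=\dot\nu^-(\D t,\D x)\,\pi_{t,x}(\D y)$ with $(t,y)$-marginal $\dot\nu^+$ and $\int\Psi\,\D J<\infty$, where $\pi_{t,x}$ is a probability measure with barycenter $x$.
\end{lemma}

\begin{proof}
Let $\Delta_i=\nu_{i/n}-\nu_{(i-1)/n}$. Then $\Delta_i^-\preceq\Delta_i^+$, so Strassen's theorem gives a martingale coupling $\pi_i$ of these measures. Put $J_n=\sum_i\delta_{i/n}\otimes\pi_i$. Then $\int\Psi\,\D J_n=\int\Phi\,\D(\nu_1-\nu_0)$, and the masses of $\{|x|\le R\}$ and of $\{|y|\le R\}$ are bounded in $n$. Let $J$ be a vague limit along a subsequence.

For bounded $x$ we have $\Psi(x,y)/|y|\to\infty$ uniformly as $|y|\to\infty$. For bounded $y$ we have
\[
 \Psi(x,y)=\Phi(y)+\Phi^*(\nabla\Phi(x))-\nabla\Phi(x)\cdot y\to\infty
\]
uniformly as $|x|\to\infty$, since $|\nabla\Phi(x)|\to\infty$ and the conjugate $\Phi^*$ is superlinear. Therefore the barycenter condition and both marginals pass to the limit. The $(t,x)$- and $(t,y)$-marginals of $J$ are dominated by $\dot\nu^-$ and $\dot\nu^+$ respectively, and they differ by $\dot\nu$. By minimality of the Jordan decomposition, they equal $\dot\nu^-$ and $\dot\nu^+$.
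\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Disintegrate $\delta_0\otimes\nu_0+\dot\nu$ with respect to a probability measure $\lambda(\D x)$ dominating the $x$-marginal of its total variation. This gives $\nu_t=p_t\lambda$, where $t\mapsto p_t(x)$ is non-negative, right-continuous and of finite variation for $\lambda$-almost every $x$. Let $S_x(s,t)$ be the survival function that Lemma \ref{lem:sojourn} attaches to $p_\cdot(x)$.

Start with $X_0\sim\nu_0$. A particle that arrives at $x$ at time $s$ stays there beyond time $t$ with probability $S_x(s,t)$. If it leaves at time $t$, its next position has law $\pi_{t,x}$.

Suppose that the arrivals of the first $n$ sojourns have intensity at most $\delta_0\otimes\nu_0+\dot\nu^+$, as is the case for $n=1$. By \eqref{eq:sojourn}, their departures have intensity at most $\dot\nu^-$, and they contribute at most $\nu_t$ to the law at time $t$. By Lemma \ref{lem:J}, the bound on arrivals then holds for $n+1$. By induction, the jumps have intensity at most $J$, and the law at time $t$ before any accumulation of jumps is at most $\nu_t$.

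Let $\Xi_n$ be the position after $n$ jumps, frozen after the last jump if there is one. This is a martingale with
\[
 \E\Phi(\Xi_n)\le\int\Phi\,\D\nu_0+\int\Psi\,\D J .
\]
It is thus uniformly integrable and almost surely bounded. The expected number of jumps from $B_R$ is at most $\dot\nu^-((0,1]\times B_R)<\infty$. Hence there are only finitely many jumps, and $\Law(X_t)=\nu_t$.

The process stopped at its $n$-th jump is a martingale, so $X$ is a martingale by uniform integrability. Multiplicativity of $S_x$ makes $X$ Markov, with a Borel transition function $P$. Paths are locally constant to the right and $S_x(s,s+)=1$. So $s\mapsto P_{s,t}f(X_s)$ is right-continuous for bounded Borel $f$, which gives the strong Markov property.

Finally let $\nu=\mu*\eta$, where $\nabla^2\eta$ is a finite measure, and let $m$ be the flux of a martingale mimicking $\mu$. For $f\in C^2$ supported in $B_R$ with $|f|\le1$, \eqref{eq:flux} and integration by parts give
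\[
 \Big|\int f\,\D(\nu_t-\nu_s)\Big|\le\frac12\int|m|\big((s,t]\times B_R(-w)\big)\,\|\nabla^2\eta\|(\D w).
\]
By \eqref{eq:growth}, $\nu$ has locally finite variation.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:necessity}

We give the examples from the simplest to the most involved. The first two subsections rely on the following form of Blumenthal's law. Let $X$ be Markov, let $t_n\downarrow0$, and let the $f_n$ be uniformly bounded. Then
\begin{equation}\label{eq:01}
 f_n(X_{t_n})\to\Theta\ \text{in probability}\quad\Longrightarrow\quad\Theta=\E[\Theta\mid X_0].
\end{equation}
Indeed, $\Theta$ is $\F_0$-measurable and $\E[f_n(X_{t_n})\mid\F_0]=\E[f_n(X_{t_n})\mid X_0]$.

\subsection{Degenerate initial covariance}

\begin{proposition}\label{prop:gauss}
Let $d\ge2$ and let $C$ be as in Corollary \ref{cor:gauss}. If $\dim\ker C(0)\ge1$, there is a weakly continuous, compactly supported peacock $\mu$ such that no Feller martingale mimics $(\mu_t*\gamma^{C(t)})_t$. If $\dim\ker C(0)\ge2$, there is one for which no Markov martingale does.
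\end{proposition}

\begin{proof}
Let $G$ be a centered Gaussian martingale with covariances $C(t)$. All auxiliary variables below are independent of each other and of $G$, and $\epsilon,\epsilon_1,\epsilon_2$ are fair signs. Note that $\E|X^i_t-X^i_s|^2$ is the same for all mimicking martingales $X$.

Suppose first that $C(0)e_d=0$. Choose $t_n\downarrow0$ with $C_{dd}(t_n)\le16^{-n}$. Let $\P(N=n)=2^{-n}$ for $n\ge1$, let $U$ be uniform on $[0,1]$, and let $\mu_t$ be the law of
\[
 Y_t=2^{-N}e_d+\epsilon\,\one_{\{t\ge Ut_N\}}e_1 .
\]
For any mimicking martingale $X$, Chebyshev's inequality shows that the events $E_n=\{X_0^d=2^{-n}\}$ and $\{|X_{t_n}^d-2^{-n}|<2^{-n-2}\}$ differ by probability $O(4^{-n})=o(\P(E_n))$. Comparing with $Y+G$, we see that the law of $X^1_{t_n}$ given $E_n$ tends to that of $G_0^1+\epsilon$. But given $E_n$ we have $X_0\sim G_0+2^{-n}e_d$. For a Feller process the limit would therefore be the law of $G_0^1$.

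Suppose next that $C(0)e_1=C(0)e_2=0$. Take $t_0=1$ and $t_n\downarrow0$ with $C_{11}(t_n)+C_{22}(t_n)\le8^{-n}$ for $n\ge1$. Let $\zeta$ be uniform on $\{1,2\}$, set
\[
 \mu_{t_n}=\Law\big(\zeta\epsilon_12^{-\lceil n/2\rceil}e_1+\zeta\epsilon_22^{-\lfloor n/2\rfloor}e_2\big),
\]
and interpolate affinely, with $\mu_0=\delta_0$. For a mimicking martingale $X$ and $i=1,2$, let $\zeta_n^i\in\{1,2\}$ be the value of $\zeta$ that best fits $|X^i_{t_n}|$. Between $t_{n+1}$ and $t_n$, one of the two coordinates has an increment of variance at most $8^{-n}$. By Chebyshev's inequality, $\zeta_n^1=\zeta_n^2=\zeta_{n+1}^1=\zeta^2_{n+1}$ outside an event of probability $O(4^{-n})$. So $\zeta_n^1$ converges almost surely. Since $(\zeta_n^1,X_{t_n})\to(\zeta,G_0)$ in law, the limit is non-constant and independent of $X_0$. By \eqref{eq:01}, $X$ is not Markov.
\end{proof}

\subsection{Kernels carried by a hyperplane}

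Here only one direction is left unsmoothed. We use it to record the latest increment of the other coordinates, which prescribes the laws of consecutive pairs. These laws are chosen so that, for a Markov process, a certain phase stays almost constant while its frequency tends to infinity as $t\downarrow0$.

\begin{proof}[Proof of Theorem \ref{thm:hyperplane}]
Write points as $(y,z)\in\R^{d-1}\times\R$. We may assume that $\eta$ is carried by $\{z=0\}$. Let $\rho$ be the density on $\R^{d-1}$ of $\eta$ convolved with a standard Gaussian. It is smooth and positive. Since $\eta$ has a first moment,
\begin{equation}\label{eq:decay}
 |\nabla^j\rho(y)|\le C/(1+|y|),\qquad 0\le j\le3 .
\end{equation}
Let $\xi$ and $\Gamma$ be independent, each with density $\rho$.

\emph{Step 1: the peacock.} The function $e(h)=\E\min(|2h\xi_1|,|2h\xi_1|^2)$ is $o(h)$ as $h\downarrow0$. We can therefore choose $h_n\in(0,1]$ with $\sum h_n=\infty$ and $\sum e(h_n)<\infty$. Put
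\[
 k_1=1,\qquad k_{n+1}=k_n+h_n,\qquad\theta_n=2h_n\xi_1\one_{\{|2h_n\xi_1|\le1\}} .
\]
Then $\E\theta_n^2$ and $\E|\theta_n-2h_n\xi_1|$ are at most $e(h_n)$. Given $(\xi,\Gamma)$, let the variables $J_n$ be independent, with
\[
 k_nJ_n=\begin{cases}\theta_n&\text{with probability }1-|\theta_n|/2\pi,\\
 \theta_n-2\pi\sgn\theta_n&\text{with probability }|\theta_n|/2\pi.\end{cases}
\]
They are conditionally centered, with $|J_n|\le2\pi$ and $\E J_n^2\le Ch_n/k_n^2$. Set $S_n=\sum_{j\ge n}J_j$ and $\hat Y_n=\xi+\Gamma+S_ne_1$. Then
\begin{equation}\label{eq:S}
 \E[S_n\mid\xi]=0,\qquad\E S_n^2\le C/k_n .
\end{equation}

Let $\ell_1=1$ and $\ell_{n+1}=2^{-n-1}\ell_n$. Let $U_n$ be further independent variables, uniform on $[-1,1]$, and define
\[
 \hat Z_n'=\hat Z_{n+1}+\ell_{n+1}J_n/10,\qquad \hat Z_n=\ell_n\sgn(U_n+\hat Z_n'/\ell_n).
\]
Since $|\hat Z_n'|<2^{-n}\ell_n$, we have $\hat Z_n=\ell_n\sgn U_n$ whenever $|U_n|>2^{-n}$. This happens for all large $n$, so the recursion has a unique solution. As $n$ decreases, the sequence
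\[
 \dots,\ (\hat Y_{n+1},\hat Z_{n+1}),\ (\hat Y_n,\hat Z_n'),\ (\hat Y_n,\hat Z_n),\ \dots
\]
is a martingale starting from $(\xi+\Gamma,0)$. Assign its laws to times $t_{n+1}<s_n<t_n$, where $t_1=1$ and $t_n\downarrow0$, and interpolate affinely. The variable $\Gamma$ is an independent summand. So the result has the form $\mu*\eta$, with $\mu$ a weakly continuous peacock that is square-integrable if $\eta$ is.

\emph{Step 2: consecutive pairs are prescribed.} Let $X=(Y,Z)$ be any mimicking martingale. Write $(Y_n,Z_n)$ for $X_{t_n}$ and $(Y_\infty,0)$ for $X_0$. A martingale with equal laws at two times is constant between them. Hence $Y$ is constant on $[s_n,t_n]$, and $Y-10Ze_1/\ell_{n+1}$ is constant on $[t_{n+1},s_n]$. Also
\[
 \E[Z_{s_n}\sgn Z_{n+1}]=\ell_{n+1}=\E|Z_{s_n}|,
\]
so $Z_{n+1}=\ell_{n+1}\sgn Z_{s_n}$. Thus $(Y_{n+1},Z_{n+1},Y_n)$ is a fixed function of $X_{s_n}$, and
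\begin{equation}\label{eq:pairs}
 (Y_{n+1},Z_{n+1},Y_n)\sim(\hat Y_{n+1},\hat Z_{n+1},\hat Y_n).
\end{equation}
By orthogonality of increments, $\E|Y_n-Y_\infty|^2\le C/k_n$.

\emph{Step 3: a regression estimate.} Let $b_n(y)=\E[2\xi_1\mid\hat Y_n=y]-y_1$. Explicitly, $b_n=N_n/P_n$, where
\[
 P_n(y)=\E\rho(y-\xi-S_ne_1),\qquad N_n(y)=\E\big[(2\xi_1-y_1)\rho(y-\xi-S_ne_1)\big].
\]
We claim that
\begin{equation}\label{eq:b}
 \|b_n\|_{C^1(B_R)}\le C_R/k_n .
\end{equation}
The densities $P_n$ are bounded in $C^1$. By tightness they are bounded away from zero on $B_R$, uniformly in $n$. It thus suffices to estimate $N_n$. Write
\[
 \rho(y-\xi-se_1)=\rho(y-\xi)-s\,\partial_1\rho(y-\xi)+r(y,\xi,s).
\]
The first term contributes $\int(2\xi_1-y_1)\rho(y-\xi)\rho(\xi)\,\D\xi$ to $N_n$, and this vanishes by the symmetry $\xi\mapsto y-\xi$. The second term contributes zero by \eqref{eq:S}. For $y\in B_R$ we have
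\[
 (1+|\xi|)(|r|+|\nabla_yr|)\le C_Rs^2 .
\]
When $|s|\le(1+|\xi|)/2$, this follows from Taylor's formula and \eqref{eq:decay}. Otherwise it follows from $|r|+|\nabla_yr|\le C|s|$. Now \eqref{eq:S} gives \eqref{eq:b}.

\emph{Step 4: the phase converges.} Suppose that $X$ is Markov. Let $\vartheta_n\in[-1,1]$ be congruent to $k_n(Y_n^1-Y_{n+1}^1)$ modulo $2\pi$. By \eqref{eq:pairs}, $(Y_{n+1},Z_{n+1},\vartheta_n)\sim(\hat Y_{n+1},\hat Z_{n+1},\theta_n)$.

Outside an event of probability $2^{-n-1}$, the variable $\hat Z_{n+1}$ equals $\ell_{n+1}\sgn U_{n+1}$, which is independent of $(\theta_n,\hat Y_{n+1})$. Testing against bounded functions gives
\[
 \big\|\E[\theta_n\mid\hat Y_{n+1},\hat Z_{n+1}]-\E[\theta_n\mid\hat Y_{n+1}]\big\|_{L^1}\le2^{1-n}.
\]
The Markov property therefore yields
\[
 \E[\vartheta_n\mid\F_{t_{n+1}}]=h_nY^1_{n+1}+h_nb_{n+1}(Y_{n+1})+r_n,\qquad \E|r_n|\le2^{1-n}+e(h_n).
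\]
The differences $\vartheta_n-\E[\vartheta_n\mid\F_{t_{n+1}}]$ are orthogonal, with summable variances. Moreover,
\[
 k_1Y_1^1-k_nY_n^1\equiv\sum_{j<n}\big(\vartheta_j-h_jY^1_{j+1}\big)\pmod{2\pi}.
\]
It follows that $k_nY_n^1+\sum_{j<n}h_jb_{j+1}(Y_{j+1})$ converges in probability modulo $2\pi$.

Put $\psi_n=\sum_{j<n}h_jb_{j+1}$, so that $\|\psi_n\|_{C^1(B_R)}\le C_R\log k_n$. On the event that the path of $Y$ stays in $B_R$, the series
\[
 \sum_jh_j|b_{j+1}(Y_{j+1})-b_{j+1}(Y_\infty)|
\]
has expectation at most $C_R\sum_jh_jk_{j+1}^{-3/2}<\infty$. On the same event, $|\psi_n(Y_n)-\psi_n(Y_\infty)|$ has expectation at most $C_Rk_n^{-1/2}\log k_n$. Paths are bounded, so
\[
 \exp\big(i(k_nY_n^1+\psi_n(Y_n))\big)\to\Theta\quad\text{in probability},\qquad|\Theta|=1 .
\]
For $\phi\in C_c^1$, an integration by parts in $y_1$ gives
\[
 \E[\Theta\,\phi(Y_\infty)]=\lim_n\int e^{ik_ny_1}e^{i\psi_n(y)}\phi(y)P_n(y)\,\D y=0,
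\]
because the integral is $O((1+\log k_n)/k_n)$. Thus $\E[\Theta\mid X_0]=0$, contradicting \eqref{eq:01}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
If $C(0)$ is invertible, apply Theorem \ref{thm:diffusion} to the peacock $\mu_t*\gamma^{C(t)-C(0)}$ and the kernel $\gamma^{C(0)}$. The converses follow from Proposition \ref{prop:gauss} and Theorem \ref{thm:hyperplane}.
\end{proof}

\subsection{Smooth positive densities}

We work in the plane until the end of the proof of Theorem \ref{thm:smooth}. The peacock will force a steady stream of mass into the origin, and out again along two different networks. A particle at the origin must choose a network, and neither time nor position can determine its choice. The moves take turns so rapidly that the density hardly changes.

\medskip\noindent\emph{Geometry.}
A \emph{move} is a function $f\in C_c^\infty$ with $\int\psi f\ge0$ for all convex $\psi$. Its \emph{hull} is the convex hull of its support. Let $\zeta$ have independent symmetric coordinates with smooth densities supported in $[-\frac1{10},\frac1{10}]$. Let $\epsilon,\epsilon'$ be uniform on $\{\pm1\}^2$, with $\zeta,\epsilon,\epsilon'$ independent. Denote by $\alpha_n$ and $\beta_n$ the densities of $2^{-n}(\epsilon+\zeta)$ and $2^{-n}(\frac32e_1+\zeta)$. For each \emph{level} $n\ge2$ we have two \emph{blocks}:
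\[
 \alpha_{n-2}-\alpha_n\quad\text{(outward)},\qquad 2\beta_{n-1}-6\beta_n+4\beta_{n+1}\quad\text{(inward)}.
\]
Summed level by level, the blocks converge weakly to the smooth function
\[
 F=\alpha_0+\alpha_1+2\beta_1-4\beta_2,
\]
since the masses tending to the origin cancel.

An inward block is a single move. It sends $x$ to $2x$ or $x/2$ with probabilities $1/3$ and $2/3$. An outward block is split into moves using a width $w_n\in(0,1]$, to be chosen later. After scaling by $2^n$, we pass through the laws of
\[
 \epsilon+\zeta,\quad \epsilon+\tfrac{\epsilon'}{10}+w_n\zeta,\quad
 \big(4\epsilon_1,\epsilon_2+\tfrac{\epsilon_2'}{10}\big)+w_n\zeta,\quad
 4\epsilon+w_n\zeta,\quad4\epsilon+4\zeta .
\]
Condition these four steps on $\epsilon$, on $(\epsilon_2,\epsilon'_2)$, on $\epsilon_1$ and on $\epsilon$, respectively. Each conditioned step increases in convex order, so the block is a sum of $14$ moves. The hulls for the second step lie in four horizontal rectangles of width $w_n/5$. Those for the third step lie in two vertical rectangles of the same width. Let $Q_n$ be the union of these six closed rectangles, scaled back by $2^{-n}$. Its area is $O(w_n)$.

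Let $N$ be the union of the eight closed squares of side $2/5$ centered at $(\pm1,\pm1)$ and $(\pm4,\pm1)$. For $i\in\{0,1\}$, let $N^i$ be the union of the sets $2^{-n}N$ over $n\ge0$ with $n\equiv i\pmod 2$. The following facts are read off from the coordinates.
\begin{enumerate}[label=(G\arabic*)]
\item An outward move of level $n\equiv i$ has support in $N^i$ and hull in $N^i\cup Q_n$.
\item If $n\equiv i$, then $N^i\cup Q_n$ misses $N^{1-i}$.
\item Inward hulls lie in the cone $\{|x_2|\le x_1/10\}$, which misses $N^0\cup N^1$. The supports of the $\beta_k$ also miss every $Q_n$.
\item $Q_n$ and all hulls of level $n$ lie in the annulus $\{2^{-n-1}\le|x|\le2^{-n+3}\}$.
\end{enumerate}
For (G2), note that $2^n|x_2|\in[0.8,1.2]$ on $2^{-n}N$ and on the horizontal rectangles of $Q_n$. Likewise $2^n|x_1|\in[0.8,1.2]\cup[3.8,4.2]$ on $2^{-n}N$ and on the vertical rectangles. For (G3), the horizontal rectangles miss the cone, and $2^kx_1\in[1.4,1.6]$ on the support of $\beta_k$.

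Call two distinct blocks \emph{neighbors} if their levels differ by at most $4$. Blocks whose levels differ by more have disjoint annuli.

\medskip\noindent\emph{Timing.}
Put $\|h\|_\omega=\sup_{s<t}|\int_s^th|/\omega(t-s)$, and enumerate the blocks as $F_b$, $b\in\N$. Lemma \ref{lem:sharing} gives step functions $H_b\ge0$ with
\[
 \|H_b-1\|_\omega\|F_b\|_{C^b}\le2^{-b},\qquad\textstyle\int_0^1H_b\le2,
\]
such that the sets $I_b=\{H_b>0\}$ of neighbors are disjoint. Write $O_n$ for the set $I_b$ of the outward block of level $n$. Only now do we choose $w_n$, so small that
\begin{equation}\label{eq:thin}
 (1+\#\partial O_n)\,\mathrm{area}(Q_n)\le2^{-n}.
\end{equation}
Enumerate all the resulting moves as $f_j$, with hull $K_j$, block $b(j)$ and level $n(j)$. A second use of Lemma \ref{lem:sharing} gives $h_j\ge0$ with
\[
 \|h_j-H_{b(j)}\|_\omega\|f_j\|_{C^j}\le2^{-j},\qquad\textstyle\int_0^1h_j\le3,
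\]
such that the sets $T_j=\{h_j>0\}\subseteq I_{b(j)}$ are pairwise disjoint. With $g$ the standard Gaussian density, define
\begin{equation}\label{eq:p}
 p_t=g+\kappa\Big(tF+\sum_bF_b\int_0^t(H_b-1)+\sum_jf_j\int_0^t(h_j-H_{b(j)})\Big).
\end{equation}
The perturbation is supported in $B_8$. For small $\kappa>0$, the functions $u_t=p_t/g-1$ are continuous in $t$ and satisfy the bounds of Theorem \ref{thm:smooth}. For $\psi\in C^2$ we have $\int\psi f_j=O(4^{-n(j)})$. Summing \eqref{eq:p} level by level gives
\begin{equation}\label{eq:moves}
 \int\psi\,(p_t-p_s)=\kappa\sum_j\Big(\int\psi f_j\Big)\int_s^th_j .
\end{equation}
In particular $(p_t)$ is a peacock.

The two networks at time $t$ are
\[
 A_t^i=N^i\cup\bigcup\{Q_n\colon n\equiv i,\ t\in O_n\},\qquad i=0,1 .
\]
Blocks active at the same time have disjoint annuli. So (G1)--(G4) show that $A^0_t$ and $A^1_t$ are disjoint, and that
\begin{equation}\label{eq:inout}
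 t\in I_{b(j)}\quad\Longrightarrow\quad K_j\subseteq A_t^i\ \text{ or }\ K_j\cap A_t^i=\emptyset .
\end{equation}
They also show that every $f_j$ and every $F_b$ has integral zero over $A^i_t$, at all times, while $F$ has integral one. Hence
\begin{equation}\label{eq:mass}
 \int_{A_t^i}p_t=\kappa t+\int_{N^i}g+\sum_{n\equiv i}\one_{O_n}(t)\int_{Q_n\setminus N^i}g .
\end{equation}
Let $\Sigma=\bigcup_b\partial I_b$, a countable set. By \eqref{eq:thin}, the last sum has finite variation, and its derivative is carried by $\Sigma$.

\begin{lemma}\label{lem:paths}
Let $X$ be any martingale mimicking $(p_t)$, and put $U_t^i=\one\{X_t\in A_t^i\}$. The number of zeros of $X$ is integrable, and so is the number of discontinuities of $U^i$ in $(0,1)$. Almost surely, each such discontinuity is a zero of $X$ or lies in $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: location of the flux.} By \eqref{eq:flux} and \eqref{eq:moves} with $\psi=|x|^2$, the flux of $X$ charges only times in $\bigcup_jT_j$, and
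\begin{equation}\label{eq:fluxj}
 |m|(T_j\times\R^2)\le C4^{-n(j)} .
\end{equation}
Let $\varrho\in C^2(\R)$ vanish on $(-\infty,0]$ and satisfy $0<\varrho''\le1$ on $(0,\infty)$. The convex function
\[
 \psi(x)=\int_{|e|=1}\varrho\Big(e\cdot x-\max_{y\in K_j}e\cdot y\Big)\D e
\]
vanishes on $K_j$ and has positive definite Hessian off $K_j$. Comparing \eqref{eq:flux} and \eqref{eq:moves} as measures in time, on the set $T_j$, we find $|m|(T_j\times K_j^c)=0$. So $m$ is carried by $\bigcup_jT_j\times K_j$.

This has two almost sure consequences. First, every jump takes place at a time in some $T_j$, along a segment contained in $K_j$. Second, for rational $s<s'$, the path on $[s,s']$ either is constant or stays in the closed set
\[
 K_{s,s'}=\{0\}\cup\bigcup\{K_j\colon T_j\cap[s,s']\ne\emptyset\}.
\]
Indeed, let $\psi\in C_c^\infty$ be supported off $K_{s,s'}$. By \eqref{eq:ito}, both $\psi(X)$ and $\psi(X)^2$ are martingales on $[s,s']$, so $\psi(X)$ is constant there. Countably many such $\psi$ give the claim.

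\emph{Step 2: zeros.} Let $\chi\colon\R^2\to[0,1]$ be smooth, equal to $0$ on $B_1$ and to $1$ off $B_2$. Put $\chi_n(x)=\chi(2^nx)$. The Hessian of $\chi_n$ is $O(4^n)$. Its support meets a bounded number of hulls, all of level $n+O(1)$. By \eqref{eq:ito} and \eqref{eq:fluxj}, $\chi_n(X)$ is a martingale plus a process of expected variation at most $C$, uniformly in $n$. Optional stopping bounds its expected number of upcrossings from $0$ to $1$ by $C$. Almost surely $X\ne0$ at all rational times, so any $k$ zeros produce $k$ upcrossings for all large $n$. By Fatou's lemma, the expected number of zeros is at most $C$.

\emph{Step 3: changes of network.} Let $t\in(0,1)\setminus\Sigma$ and $X_t\ne0$. By Step 1, the segment $[X_{t-},X_t]$ misses the origin. Take a short rational interval $[s,s']$ around $t$. The path over it, with its jump segments filled in, is a connected set $\mathcal C$ that avoids a ball around the origin. Only finitely many annuli reach outside this ball. Shorten the interval so that the indicators $\one_{I_b}$ of the corresponding blocks are constant on it.

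Then $\mathcal C\cap A^i_r=\mathcal C\cap A_t^i$ for $r\in[s,s']$. Either $\mathcal C$ is a point, or it is covered by finitely many compact sets $K_j$ with $t\in I_{b(j)}$. By \eqref{eq:inout} and connectedness, $\mathcal C$ lies inside $A^i_t$ or misses it. So $U^i$ is constant near $t$.

At each $t\in\Sigma$, almost surely, $X$ is continuous and $X_t$ is neither the origin nor a boundary point of one of our squares and rectangles. Then $U^i$ is constant near $t$ unless $t\in\partial O_n$ and $X_t\in Q_n$ for some $n$. Since $p$ is bounded, \eqref{eq:thin} shows that the expected number of such times is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $d=2$ and let $X$ be a martingale mimicking $(p_t)$. By Lemma \ref{lem:paths}, the distributional derivative of $t\mapsto\E U_t^i$ is $\E\sum_t(U^i_{t+}-U^i_{t-})\delta_t$. Compare this with \eqref{eq:mass} outside $\Sigma$. We obtain
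\begin{equation}\label{eq:exit}
 \kappa\,\D t\le\E\sum_{t\colon X_t=0}U^i_{t+}\,\delta_t\qquad\text{on }(0,1),\quad i=0,1 .
\end{equation}
For rational $q\in[0,1)$, define
\[
 \tau_q=\inf\{t>q\colon X_t=0\}\wedge1,\qquad \pi_q^i=\P\big(\tau_q\in\cdot\,,\ \tau_q<1,\ U^i_{\tau_q+}=1\big).
\]
Every zero of $X$ equals some $\tau_q$, so \eqref{eq:exit} gives $\kappa\,\D t\le\sum_q\pi^i_q$. For almost every $t$ and each $i$, the absolutely continuous part of some $\pi^i_q$ with $q<t$ therefore has positive density at $t$. Moreover $\pi^i_q\le\pi^i_{q'}$ on $(q',1)$ when $q<q'$, so one $q$ serves for both values of $i$. Consequently,
\begin{equation}\label{eq:overlap}
 \pi_q^0\text{ and }\pi_q^1\text{ are not mutually singular for some }q .
\end{equation}

Suppose that $X$ is strong Markov. On $\{\tau_q<1\}$, the variable $U^0_{\tau_q+}=\lim_{h\downarrow0}U^0_{\tau_q+h}$ is $\F_{\tau_q}$-measurable. Arguing as for \eqref{eq:01}, it is almost surely a function of $(\tau_q,X_{\tau_q})=(\tau_q,0)$. Since $U^0U^1=0$, this contradicts \eqref{eq:overlap}.

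For $d>2$, take the product of $p_t$ with the standard Gaussian on $\R^{d-2}$. In a mimicking martingale $(X,X')$, the component $X'$ is constant in time and independent of each $X_t$. Conditionally on almost every value of $X'$, the process $X$ is a martingale mimicking $(p_t)$; one checks this at rational times and uses right-continuity. So \eqref{eq:overlap} holds under these conditional laws. The strong Markov property would make each $U^0_{\tau_q+}$ a function of $(\tau_q,X')$, and we reach the same contradiction.
\end{proof}

\section{Non-explosion of the mimicking diffusion}\label{sec:explosion}

We return to the coefficient $\sigma$ of Section \ref{sec:diffusion}. It may be degenerate, and we have no bound on its growth. Lemma \ref{lem:slice} excludes explosion from almost every point. The Feller property needs the following stronger statement.

\begin{proposition}\label{prop:explosion}
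For every $(s,x)\in[0,1]\times\R^d$, the solution of \eqref{eq:sde} started at $(s,x)$ does not explode on $[s,1]$.
\end{proposition}

Let $H(s,t)$ be the smallest subspace containing $H_r$ for almost every $r\in[s,t]$. Let $M$ be the solution from $(s,x)$ and let $T$ be its explosion time. We first show that $M$ spreads out within $x+H(s,t)$.

\begin{lemma}\label{lem:density}
For $t>s$, the law of $M_t$ on $\{t<T\}$ is absolutely continuous with respect to Lebesgue measure on $x+H(s,t)$.
\end{lemma}

\begin{proof}
Composing $\sigma_r$ with the projection onto $B_R$ leaves its range $H_r$ unchanged. By localization and a deterministic time change, we may thus assume that $\sigma$ is bounded and Lipschitz, uniformly in time. The solution stays in $x+H(s,t)$, so we may also assume that $H(s,t)=\R^d$.

We use two facts from Malliavin calculus. First, by \cite[Proposition 1.2.4 and Theorem 2.2.1]{Nu}, the solution of a Lipschitz equation lies in $\mathbb D^{1,2}$. There are bounded adapted matrices $A^i_r$ with $D(\sigma^i_r(M_r))=A^i_rDM_r$ for the columns $\sigma^i$, and
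\[
 D_rM_t=\mathcal J_t\mathcal J_r^{-1}\sigma_r(M_r),\qquad \D\mathcal J_r=\sum_iA_r^i\mathcal J_r\,\D W_r^i,\quad\mathcal J_s=\id .
\]
Second, a vector in $\mathbb D^{1,2}$ whose Malliavin matrix is almost surely invertible has a density. This is the criterion of Bouleau and Hirsch \cite[Theorem 2.1.2]{Nu}.

The vector $\sigma^i_r(M_r)$ lies in the deterministic subspace $H_r$. After projecting, we may therefore assume that $A^i_r$ has range in $H_r$. The inverse $\mathcal K=\mathcal J^{-1}$ satisfies
\begin{equation}\label{eq:K}
 \mathcal K_u-\id=-\sum_i\int_s^u\mathcal K_rA^i_r\,\D W^i_r+\sum_i\int_s^u\mathcal K_rA^i_rA^i_r\,\D r .
\end{equation}
Let $\mathcal R_u$ be the range of $\int_s^u\mathcal K_r\sigma_r(M_r)^2\mathcal K_r^\top\D r$. It is the smallest subspace containing $\mathcal K_rH_r$ for almost every $r\le u$. We must show that $\mathcal R_t=\R^d$.

The process $\mathcal R$ is adapted, increasing and left-continuous. Let $\tau_j=\inf\{u\ge s\colon\dim\mathcal R_u\ge j\}\wedge t$. On $(\tau_j,\tau_{j+1}]$, the process $\mathcal R$ has a constant, $\F_{\tau_j}$-measurable value. This value contains the ranges of the integrands in \eqref{eq:K} at almost all times of that interval, and hence the ranges of their integrals over it. So $\mathcal K_r-\id$ has range in $\mathcal R_t$ for all $r\le t$. For almost every $r$ and all $h\in H_r$, we conclude that
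\[
 h=\mathcal K_rh-(\mathcal K_r-\id)h\in\mathcal R_t .
\]
Thus $\mathcal R_t\supseteq H(s,t)=\R^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explosion}]
The map $t\mapsto H(s,t)$ is increasing and left-continuous. So there are finitely many times $s=s_0<\dots<s_k=1$ such that it has a constant value $H^i$ on each $(s_{i-1},s_i]$.

Suppose that $T>s_{i-1}$ almost surely, as is true for $i=1$, and let $t\in(s_{i-1},s_i)$. By Lemma \ref{lem:density}, the law of $M_t$ on $\{t<T\}$ has a density on $x+H^i$. By Lemma \ref{lem:slice}, there is no explosion during $[t,s_i]$ from almost any point of $x+H^i$. The Markov property gives $\P(t<T\le s_i)=0$. Letting $t\downarrow s_{i-1}$, we get $T>s_i$ almost surely. Induction on $i$ completes the proof.
\end{proof}

\appendix

\section{Sojourn times for a prescribed mass}

\begin{lemma}\label{lem:sojourn}
Let $p\colon[0,1]\to[0,\infty)$ be right-continuous and of finite variation. Put $p_{0-}=0$, and let $\D p=\rho^+-\rho^-$ be the Jordan decomposition on $[0,1]$. Then $\rho^+(\{p=0\})=0$. For each $s$ with $p_s>0$ there is a non-increasing, right-continuous function $S(s,\cdot)\ge0$ on $[s,1]$, depending measurably on $(p,s)$, with the following properties. We have $S(s,s)=1$, and $S(s,t)=S(s,r)S(r,t)$ whenever $s\le r\le t$ and $S(s,r)>0$. Moreover,
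\begin{equation}\label{eq:sojourn}
 \int_{[0,t]}S(s,t)\,\rho^+(\D s)=p_t,\qquad\int_{[0,t]}\big(1-S(s,t)\big)\rho^+(\D s)=\rho^-([0,t]).
\end{equation}
\end{lemma}

\begin{proof}
The diffuse part of $\D p$ charges no level set of $p$ \cite[Proposition 3.92]{AFP}, and an upward jump ends at a positive value. This gives the first claim.

The set $\mathcal Z=\{r\colon p_{r-}\wedge p_r=0\}$ is closed and contains $0$. Put $S(s,t)=0$ if $\mathcal Z$ meets $(s,t]$. Otherwise $p$ is bounded away from zero on $[s,t]$, and we let $S(s,t)$ be the product integral $\prod_{(s,t]}(1-\rho^-(\D r)/p_{r-})$. Only \eqref{eq:sojourn} needs proof, and its second identity follows from the first.

Let $r=\max(\mathcal Z\cap[0,t])$. Then $\rho^+(\{r\})=p_r$, and times $s<r$ contribute nothing. This settles the case $r=t$. For $r<u\le t$, variation of constants gives
\[
 p_t=p_uS(u,t)+\int_{(u,t]}S(s,t)\,\rho^+(\D s).
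\]
As $u\downarrow r$, the first term tends to $p_rS(r,t)$ if $p_r>0$, and to zero otherwise.
\end{proof}

\section{Time sharing for the example of Theorem \ref{thm:smooth}}

\begin{lemma}\label{lem:sharing}
Let $\omega$ be as in Theorem \ref{thm:smooth}. Let a graph on $\N$, step functions $h_j\ge0$ on $[0,1]$ and numbers $\varepsilon_j>0$ be given. There are bounded Borel functions $\tilde h_j\ge0$, vanishing wherever $h_j$ does, such that $\|\tilde h_j-h_j\|_\omega\le\varepsilon_j$, and $\tilde h_i\tilde h_j=0$ for adjacent $i\ne j$. If $j$ has finitely many neighbors, then $\tilde h_j$ is a step function.
\end{lemma}

\begin{proof}
Take integers $n_1,n_2,\dots$, each dividing the next. Let $E_j$ be the set of $t$ for which the fractional part of $n_jt$ is less than $4^{-j}$. Obtain $E_j'$ from $E_j$ by removing $E_i$ for all neighbors $i>j$. This set has period $1/n_j$ and density
\[
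 c_j\ge4^{-j}-\sum_{i>j}4^{-i}\ge4^{-j}/2 .
\]
Put $\tilde h_j=h_j\one_{E_j'}/c_j$. The integral of $\tilde h_j-h_j$ vanishes over every period on which $h_j$ is constant. Hence
\[
 \Big|\int_s^t(\tilde h_j-h_j)\Big|\le C_j\min(t-s,1/n_j),
\]
where $C_j$ depends only on $j$ and $h_j$. It follows that $\|\tilde h_j-h_j\|_\omega\le C_j\sup_{r\le1/n_j}r/\omega(r)$. This is at most $\varepsilon_j$ once $n_j$ is large.
\end{proof}

\end{document}
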